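\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\up}{\mathbb{U}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\bk}{\backslash}
\newcommand{\vep}{\varepsilon}
\newcommand{\z}{\bar z}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
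\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}
\title[Liouville action without geometric finiteness]{Liouville action, Weil-Petersson potential and holography without geometric finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the Liouville action by a closed M\"obius invariant formula for every non-elementary Kleinian group and every part of its conformal boundary of finite hyperbolic area. This includes the whole conformal boundary of every finitely generated group, with torsion, cusps and degenerate ends allowed. We prove that the classical action is a single-valued antiderivative of the difference of the Fuchsian and Kleinian projective connections, and that it gives a K\"ahler potential of the Weil-Petersson metric. We also prove that it is the regularized difference of the volumes of two hyperbolic 3-orbifolds, although their convex cores may have infinite volume. The action is normalized at a base point, and we show that this cannot be avoided.
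\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Liouville action links the uniformization of Riemann surfaces with the K\"ahler geometry of their deformation spaces. Zograf and Takhtajan \cite{ZT} showed that its critical value gives a potential of the Weil-Petersson metric on the Schottky space, and Krasnov \cite{Kr} identified it, for classical Schottky groups, with a regularized hyperbolic volume. Takhtajan and Teo \cite{TT} extended both results to the Kleinian groups of their Class $A$. These are the geometrically finite, purely loxodromic groups having a fundamental region of a special form. On the deformation space of such a group the classical action $S$ satisfies
\begin{equation}\label{main}
\pa S=2(P_F-P_K),\qquad \bar\pa\pa S=-2i\,\omega_{WP},
\end{equation}
where $P_F$ and $P_K$ are the Fuchsian and Kleinian projective connections. Up to an additive constant, $-S/4$ is the regularized volume of the quotient 3-manifold. The first equation in \eqref{main} is called \emph{global Kleinian reciprocity}, and the volume formula is called the \emph{holography principle}.

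These hypotheses have since been weakened. Working with the volume, Krasnov and Schlenker \cite{KS} and Guillarmou and Moroianu \cite{GM} treated geometrically finite manifolds without rank one cusps. Guillarmou, Moroianu and Rochon \cite{GMR} allowed such cusps. Park, Takhtajan and Teo \cite{PTT} and Park and Teo \cite{PT} constructed the action for quasi-Fuchsian groups with parabolic and elliptic elements. There is a parallel theory for plane domains with no group acting \cite{TT2,BBVW,Mar,Luo}. None of these works covers a geometrically infinite group. On the other hand, the infinitesimal form of reciprocity, due to McMullen \cite{Mc2}, holds for all finitely generated Kleinian groups. It yields an abstract antiderivative on the Teichm\"uller space, but neither an action functional nor a volume. A degenerate end has infinite volume, and no truncation at the conformal boundary removes it.

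In this paper we remove all finiteness hypotheses on the group. Let $\Ga$ be any non-elementary discrete subgroup of $\PSL(2,\CC)$, with region of discontinuity $\Omega$. Let $\Delta\neq\emptyset$ be an invariant union of components of $\Omega$ such that
\begin{equation}\label{hyp}
X=\Ga\bk\Delta\quad\text{has finite hyperbolic area.}
\end{equation}
This is the usual setting for the Weil-Petersson metric on the deformation space $\D(\Ga,\Delta)$. By Ahlfors' finiteness theorem \cite{Ah}, \eqref{hyp} holds with $\Delta=\Omega$ whenever $\Ga$ is finitely generated.

The first result is a formula for the action which needs neither a fundamental polyhedron nor homological algebra. Let $\mu$ be a smooth Beltrami coefficient for $\Ga$ on $\Delta$ with bounded covariant derivatives, and let $f$ solve the corresponding Beltrami equation. Put
\begin{gather*}
U(z,w)=\log\frac{f_z(z)f_z(w)(z-w)^2}{(f(z)-f(w))^2},\\
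W[\mu]=\frac1\pi\iint\limits_X\biggl(\pv\iint\limits_\Delta
\frac{\mu(z)\mu(w)}{(z-w)^4}\,(U-3)e^U\,d^2w\biggr)d^2z.
\end{gather*}
The Liouville action is the sum of $-4\re W[\mu]$ and the integral over $X$ of an explicit local density (Definition \ref{action}). In Theorems \ref{first} and \ref{second} we prove, assuming only \eqref{hyp}, that its critical value is a single-valued real-analytic function on $\D(\Ga,\Delta)$ which satisfies \eqref{main}.

The second result is the holography principle in the same generality. Truncate the 3-orbifolds of $\Ga$ and of $f\Ga f^{-1}$ by Epstein surfaces at level $\vep$. Both truncations may have infinite volume. We show that they are nevertheless related by a map with square-integrable distortion, and that such a map determines a difference of volumes $V_\vep$ which is independent of the map. Let $A_\vep$ be the difference of the boundary areas. For the hyperbolic metrics at infinity, Theorem \ref{holography} reads
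\begin{equation}\label{mainhol}
S=-4\lim_{\vep\to0}\Bigl(V_\vep-\frac12A_\vep\Bigr),
\end{equation}
and the theorem also covers metrics of variable curvature. For finitely generated $\Ga$ and $\Delta=\Omega$, the number $V_\vep$ is a limit of differences of ordinary volume integrals (Proposition \ref{honest}). For Class $A$ groups, $S$ is the action of \cite{TT} minus its value at $\Ga$.

One would like to go further and attach an action to each Kleinian group, with no base point. Theorem \ref{period} shows that this is impossible. For a singly degenerate group associated with a pseudo-Anosov map, a change of marking changes $S$ by four times the volume of the mapping torus. In this example $-S/4$ is a volume horofunction in the sense of Masai \cite{Mas}, and the computation rests, like his, on the volume asymptotics of \cite{BB2,KM}.

Several ideas come from earlier work. The splitting of the action into local and holomorphic parts goes back to \cite{Ve,KLT}. The term $W$ is an equivariant version of Polyakov's chiral action \cite{Po}; a homological version for compact surfaces is in \cite{AT}. The definition of $V_\vep$ is modeled on the volume-renormalized mass of Dahl, Kr\"oncke and McCormick \cite{DKM}, and its variation is a form of the Schl\"afli formula of \cite{RS,KS}. Lemma \ref{L2} extends an estimate of Brock and Bromberg \cite{BB1} for tame manifolds, and uses the same identity of Hodgson and Kerckhoff \cite{HK}.

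The paper is organized as follows. Section 2 defines the action functional, and Section 3 computes its variation. In Section 4 we deduce \eqref{main}. In Section 5, which does not depend on Section 4, we prove \eqref{mainhol}. Section 6 deals with finitely generated groups.

\section{Liouville action functional}

\subsection{Set-up}
Let $\Ga$ and $\Delta$ satisfy \eqref{hyp}, normalized so that $0,1,\infty$ are limit points. Put $E=\hat\CC\setminus\Delta$ and let $\delta(z)$ be the Euclidean distance from $z$ to $E$. We write $e^\phi|dz|^2$ for the hyperbolic metric of $\Delta$, so that $\phi_{z\z}=e^\phi/2$, and $d^2z$ for the Lebesgue measure. Tensors on quotient orbifolds are identified with invariant tensors upstairs.

A smooth tensor is called \emph{regular} if it and each of its covariant derivatives are bounded in the hyperbolic metric. Since $X$ is complete and has finite area, regular tensors on $X$ can be integrated by parts.

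\begin{lemma}\label{uniform}
We have $e^{\phi/2}\asymp1/\delta$, and the derivatives of $\phi$ of order $j\geq1$ are $O(\delta^{-j})$. There is $C$ such that $E$ meets every annulus $t\leq|z-z_1|\leq Ct$ with $z_1\in E\cap\CC$.
\end{lemma}
\begin{proof}
Let $J$ be the universal covering of a component of $\Delta$ by the unit disk, with $J(0)=z$. Its deck group lies in one of the finitely many Fuchsian lattices uniformizing the components of $X$. It has no elliptic elements, and it has no parabolic ones because the limit set has no isolated points. Translation lengths of hyperbolic elements in a lattice are bounded below, so $J$ is univalent on a disk of fixed radius about $0$. The Koebe theorem and the Schwarz lemma give $|J'(0)|\asymp\delta(z)$. The derivative bounds follow by rescaling from elliptic regularity for $\phi_{z\z}=e^\phi/2$. Finally, if the annulus misses $E$, then $\delta e^{\phi/2}\leq\pi/\log C$ on its core circle. This is impossible for large $C$.
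\end{proof}

Thus a tensor of type $(l,m)$ is regular if and only if its derivatives of order $j\geq0$ are $O(\delta^{-l-m-j})$. Let $\B$ be the set of regular Beltrami coefficients on $\Delta$ with $\|\mu\|_\infty<1$, extended by zero to $E$. Let $\B(\Ga)\subset\B$ consist of the $\Ga$-invariant ones. A subset of $\B$ is \emph{bounded} if the derivative bounds are uniform on it and $\sup\|\mu\|_\infty<1$. All estimates below are uniform on bounded sets. \emph{Bounded convergence} means pointwise convergence within a bounded set.

Let $f=f^\mu$ be the solution of $f_{\z}=\mu f_z$ fixing $0,1,\infty$. We use the following standard facts \cite{AB}. The map $f$ is holomorphic in $\mu$ and continuous under bounded convergence, both locally uniformly on $\CC$ and in $C^\infty(\Delta)$. On bounded subsets of $\CC$ it is $\alpha$-H\"older and $f_z\in L^{q_0}$, for some $\alpha>0$ and $q_0>2$.

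For $z\in\Delta$, the rescaled map
\begin{equation}\label{rescale}
\xi\mapsto\frac{f(z+\delta(z)\xi)-f(z)}{f(z+\delta(z))-f(z)}
\end{equation}
is the normalized solution with coefficient $\mu(z+\delta(z)\xi)$. By elliptic regularity these maps form a precompact set in $C^\infty(|\xi|<1)$, and all their limits are diffeomorphisms there. By quasisymmetry, the denominator is comparable to the distance from $f(z)$ to $f(E)$. Hence so is $\delta(z)|f_z(z)|$.

For $\mu\in\B(\Ga)$ put $\Ga^\mu=f\Ga f^{-1}$, $\Delta^\mu=f(\Delta)$ and $X^\mu=\Ga^\mu\bk\Delta^\mu$. Lemma \ref{uniform} applies to $\Delta^\mu$. Therefore $f:\Delta\to\Delta^\mu$ is bi-Lipschitz for the hyperbolic metrics, and it identifies the regular tensors on the two domains.

Set
\[
a=\log f_z,\qquad b(z,w)=\log\frac{f(z)-f(w)}{z-w},\qquad U=a(z)+a(w)-2b(z,w).
\]
The branches are holomorphic in $\mu$ and vanish at $\mu=0$. The function $e^U$ is invariant under M\"obius changes of coordinate in the source and in the target of $f$. By continuity in $\mu$, so is $U$.

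Let $u$ be a linear combination of these logarithms, and let $1<R<1/\sup\|\mu\|_\infty$. The function $\re u[s\mu]$ has mean zero on $|s|=R$, so the Schwarz formula gives
\begin{equation}\label{logs}
|u[\mu]|\leq C\int_{|s|=R}\log^+\bigl|e^{u[s\mu]}\bigr|\,|ds|.
\end{equation}
In particular, on bounded sets $a\in L^q$ for every $q<\infty$, and $|b|\leq C(1+|\log|z-w||)$.

\subsection{The chiral term}
We begin with a local statement about principal values.

\begin{lemma}\label{local}
Let $\Phi(\xi,\tau)$ be smooth for $\xi$ near $0$ and $\tau$ near the closed unit disk, and holomorphic in $\tau$.
\begin{itemize}
\item[(i)] Let $D_1\ni0$ be a small disk. The integral of $\xi^{-4}\Phi(\xi,\bar\xi/\xi)$ over $D_1\setminus D$ converges as the round disk $D\ni0$ shrinks to $0$, with error $O(\operatorname{diam}D)$.
\item[(ii)] For $n=0,1,2$,
\[
\lim_{r\to0}\frac1{2\pi i}\oint_{|\xi|=r}\Phi(\xi,\bar\xi/\xi)\frac{d\xi}{\xi^{n+1}}=\frac1{n!}\,\pa_\xi^n\Phi(0,0).
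\]
\end{itemize}
\end{lemma}
\begin{proof}
By Taylor's formula, $\Phi(\xi,\bar\xi/\xi)=\sum_{j\leq2}\xi^j\Phi_j(\bar\xi/\xi)+O(|\xi|^3)$, where $\Phi_j$ is holomorphic and $\Phi_j(0)=\pa_\xi^j\Phi(0,0)/j!$. On a circle about $0$ the $j$-th term has only Fourier modes $\leq j$. This gives (ii).

For (i) it suffices to show that $\xi^{j-4-m}\bar\xi^m$ has integral zero over $D_1\setminus D$ when $j\leq2$ and $m\geq0$. By Stokes' theorem this reduces to integrals of $\xi^{j-4-m}\bar\xi^{m+1}d\xi$ over circles $|\xi-c|=r$ enclosing $0$. There $\bar\xi=\bar c+r^2/(\xi-c)$. So the integrand extends holomorphically to the exterior and is $O(\xi^{-2})$, and these integrals vanish.
\end{proof}

For $\mu\in\B$ and $z\in\Delta$ define
\begin{equation}\label{Q}
Q[\mu](z)=\frac1\pi\pv\iint\limits_\Delta\frac{\mu(w)(U-3)e^U}{(z-w)^4}\,d^2w.
\end{equation}
The integrand is also equal to $f_z(z)f_{\z}(w)(U-3)(z-w)^{-2}(f(z)-f(w))^{-2}$.

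\begin{lemma}\label{Qlemma}
The integral \eqref{Q} converges and $|Q[\mu]|\leq Ce^\phi$. For fixed $z$ it is holomorphic in $\mu$ and continuous under bounded convergence. Under M\"obius changes of coordinate it transforms as a quadratic differential.
\end{lemma}
\begin{proof}
Put $\xi=w-z$. For $|\xi|<c\,\delta(z)$ with $c$ small,
\[
e^b=\int_0^1f_z(z+s\xi)\,ds+\frac{\bar\xi}{\xi}\int_0^1f_{\z}(z+s\xi)\,ds.
\]
By \eqref{rescale}, the ratio of the second integral to the first is uniformly less than $1$ in modulus. Hence Lemma \ref{local} applies on this disk, with uniform bounds after rescaling.

On the rest of $\Delta$ consider the measure $dm=\delta(z)^2|z-w|^{-4}d^2w$, which has bounded mass. A change of variables gives
\[
\int|e^U|^2dm=\delta(z)^2|f_z(z)|^2\iint\frac{|f_z(w)|^2\,d^2w}{|f(z)-f(w)|^4}\leq C.
\]
By \eqref{logs}, also $\int|U|^4dm\leq C$. So $(U-3)e^U$ is bounded in $L^{4/3}(dm)$. This gives the bound on $Q$, and by uniform integrability it gives continuity and holomorphy.

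The integrand has the stated transformation law. By Lemma \ref{local}(i) the principal value may be computed with any round disks, so the integral has it too.
\end{proof}

For $\mu\in\B(\Ga)$ the differential $Q[\mu]$ is therefore $\Ga$-invariant, and
\[
W[\mu]=\iint\limits_X\mu\,Q[\mu]\,d^2z
\]
is a holomorphic function of $\mu$.

\subsection{The action functional}
Let $\mathcal M(\Ga)$ be the space of metrics
\[
g=e^{\sigma+\phi}|dz+\mu\,d\z|^2,
\]
where $\mu\in\B(\Ga)$ and $\sigma$ is a real regular function on $X$. In the coordinate $\zeta=f(z)$ we have $g=e^\varphi|d\zeta|^2$, where
\begin{equation}\label{sigma}
\sigma=\varphi\circ f+a+\bar a-\phi.
\end{equation}
Let $K$ and $dA$ be the curvature and the area form of $g$. Put $\vartheta[\varphi]=2\varphi_{\zeta\zeta}-\varphi_\zeta^2$ and $\vartheta=\vartheta[\phi]$. Define a regular $(1,0)$-tensor $p$ on $X$ by the linear equation
\begin{equation}\label{p}
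\bar p+\mu p=\sigma_{\z}-\mu_z-\phi_z\mu.
\end{equation}

\begin{definition}\label{action}
The Liouville action functional $S:\mathcal M(\Ga)\to\RR$ is
\begin{align*}
S[g]=S[\mu,\sigma]=\iint\limits_X\Bigl\{&2|p|^2+2\re(\mu p^2+\mu\vartheta)-|\sigma_z|^2\\
&+\bigl((1-|\mu|^2)e^\sigma-\sigma-1\bigr)e^\phi\Bigr\}\,d^2z-4\re W[\mu].
\end{align*}
\end{definition}

It vanishes at the hyperbolic metric $g_0=e^\phi|dz|^2$.

\section{Deformation theory}

\subsection{The deformation space}
The space $\D=\D(\Ga,\Delta)$ consists of the $\Ga$-invariant measurable Beltrami coefficients supported on $\Delta$, two of them being identified if their solutions $f^\mu$ agree on $E$. We recall its structure \cite{Be,Msk,Kra}; the arguments use only \eqref{hyp}.

A Teichm\"uller-trivial self-map of $X$ lifts to a map of $\Delta$ with bounded hyperbolic displacement. The lift extends by the identity to a quasiconformal map of $\hat\CC$. Hence $\D$ is the quotient of the Teichm\"uller space $\T(X)$ by a subgroup of the modular group. This subgroup acts freely, because a quasiconformal map which is conformal on $\Delta$ and fixes $E$ pointwise is the identity. So $\D$ is a connected complex manifold covered by $\T(X)$.

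The harmonic Beltrami differentials are the bounded solutions of $\mu_z+\phi_z\mu=0$ on $X$. They give the Bers coordinates at the origin, where
\[
\omega_{WP}(\mu_1,\bar\mu_2)=\frac i2\iint\limits_X\mu_1\bar\mu_2\,e^\phi d^2z.
\]
Harmonic differentials are regular. Being related by a regular deformation is therefore an equivalence relation on $\D$ with open classes, and so $\B(\Ga)\to\D$ is onto. The differential of this map sends $\dot\mu$ to the class of the Beltrami differential $\nu$ on $X^\mu$ given by
\begin{equation}\label{nu}
\nu\circ f=\frac{\dot\mu}{1-|\mu|^2}\,\frac{f_z}{\overline{f_z}}.
\end{equation}
Taking $\nu$ harmonic, we obtain through each $\mu$ a finite-dimensional affine slice of $\B(\Ga)$ which is a local chart of $\D$.

If $J$ is the universal covering of a component of $\Delta$, then $\vartheta=2\cS(J^{-1})$ there, where $\cS$ is the Schwarzian derivative. Taken at every point of $\D$, these holomorphic quadratic differentials form the real-analytic $(1,0)$-form $2(P_F-P_K)$; compare \cite[Section 4.1]{TT}.

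\subsection{Variational formulas}
A dot denotes the derivative at $s=0$ along $(\mu+s\dot\mu,\sigma+s\dot\sigma)$, with $\dot\mu$ and $\dot\sigma$ regular. Put $\cS(f)=a_{zz}-\frac12a_z^2$. For $\mu\in\B(\Ga)$ this is a regular quadratic differential on $X$.

\begin{theorem}\label{chiral}
On $\B(\Ga)$ we have $\dot W=\iint_X\dot\mu\,\cS(f)\,d^2z$.
\end{theorem}

We shall reduce this to a statement in which the group does not appear. By Lemma \ref{Qlemma} and Cauchy's formula, $\dot Q=O(e^\phi)$, and $\dot Q(z)$ is continuous under bounded convergence of $\mu$ and $\dot\mu$.

\begin{lemma}\label{compact}
If $\mu\in\B$ and $\dot\mu$ have compact support in $\Delta$, then
\begin{equation}\label{universal}
\iint\limits_\Delta(\dot\mu Q+\mu\dot Q)\,d^2z=\iint\limits_\Delta\dot\mu\,\cS(f)\,d^2z.
\end{equation}
\end{lemma}
\begin{proof}
Write $\iint\mu Q$ as the limit of the double integrals over $|z-w|>r$. By the symmetry in $z$ and $w$ we may replace the factor $U-3$ by $-2c-3$, where $c=b(z,w)-a(z)$. With $\xi=w-z$, the integrand becomes
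\[
\frac{\mu(z)}\pi\,\frac{\pa}{\pa\bar w}\,\frac{(2c+5)e^{-c}}{\xi^3}.
\]
By Stokes' theorem and Lemma \ref{local}(ii), the integral in $w$ is $-\mu(z)$ times the coefficient of $\xi^2$ in
\[
(2c+5)e^{-c}=5-3c+\tfrac12c^2+\cdots,\quad\text{where}\quad
e^c=1+\tfrac12a_z\xi+\tfrac16(a_{zz}+a_z^2)\xi^2+\cdots.
\]
This coefficient is $-a_{zz}/2$. Hence $\iint\mu Q=-\frac12\iint a_z\mu_z$, which is Polyakov's action. The Beltrami equation gives $\mu_z=a_{\z}-\mu a_z$, so
\[
\iint\dot a_z\mu_z=\iint a_z(\dot a_{\z}-\mu\dot a_z)=\iint a_z(\dot\mu_z+\dot\mu a_z).
\]
The variation of $\iint\mu Q$ is therefore $-\iint(a_z\dot\mu_z+\frac12\dot\mu a_z^2)=\iint\dot\mu\,\cS(f)$.
\end{proof}

\begin{lemma}\label{integrable}
Let $\dot\mu$ have compact support in $\Delta$. Then the densities $|\dot Q|\,d^2z$ on $\Delta\subset\hat\CC$ are uniformly integrable as $\mu$ ranges over a bounded subset of $\B$. Moreover, \eqref{universal} holds for every $\mu\in\B$.
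\end{lemma}
\begin{proof}
On compact subsets of $\Delta$ the function $\dot Q$ is bounded. So it suffices to bound it in $L^q$, for some $q>1$, near each $z_0\in\pa\Delta$. By M\"obius covariance we may assume that $z_0\neq\infty$. Let $D_j=\{|w-z_0|<jr\}$, with $r$ so small that $\dot\mu=0$ on $D_4$. Choose a cut-off function $\chi\in C_c^\infty(D_3)$ equal to $1$ on $D_2$, and split \eqref{Q} using $\chi(w)$ and $1-\chi(w)$. We claim that for $z\in D_1\cap\Delta$,
\begin{equation}\label{claim}
|\dot Q(z)|\leq|f_z(z)|\,(1+|a(z)|)\,H(z),\qquad\|H\|_{L^2}\leq C.
\end{equation}
This is enough, because $|f_z|(1+|a|)$ is bounded in $L^q$ for every $q<q_0$.

Outside $D_2$, the function of $w$
\[
\frac{e^{U-a(z)}}{(z-w)^2}=\frac{f_z(w)}{(f(z)-f(w))^2}
\]
is bounded in $L^2$. By \eqref{logs}, so is $(U-a(z))/(z-w)^2$. By the Cauchy-Schwarz inequality, the part of $Q$ containing $1-\chi$ is $f_z(z)(a(z)H_1+H_2)$, where $H_1$ and $H_2$ are bounded and holomorphic in $\mu$. Their variations are bounded by Cauchy's formula. Write $\dot f=v\circ f$. The function $v$ is holomorphic and uniformly bounded on $f(D_4)$, so $\dot a=v'\circ f$ is bounded on $D_3$. Thus this part satisfies \eqref{claim}.

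For the other part, note that $v'(x)+v'(y)-2(v(x)-v(y))/(x-y)$ is holomorphic, symmetric, and zero on the diagonal. Hence
\[
\dot U=(f(z)-f(w))^2\,m(f(z),f(w)),
\]
where $m$ is uniformly bounded and Lipschitz on $f(D_3)\times f(D_3)$. The truncated integrals are holomorphic in $s$ and converge uniformly, so we may differentiate under the principal value. The result is
\[
\frac{f_z(z)}\pi\pv\iint\chi(w)f_{\z}(w)\,\frac{(U-2)\,m(f(z),f(w))}{(z-w)^2}\,d^2w.
\]
Replace $m(f(z),f(w))$ by $m(f(z),f(z))$. This changes the integrand by at most
\[
C(1+|a(z)|)\,|z-w|^{\alpha/2-2}\,\chi(w)|f_{\z}(w)|(1+|a(w)|).
\]
The change is allowed by \eqref{claim}, since convolution with an integrable kernel is bounded on $L^2$.

Now write $U-2=(a(z)-2)+a(w)-2b$. The first two terms give Beurling transforms of $\chi f_{\z}$ and $\chi af_{\z}$, which are bounded in $L^2$. For the last term use
\[
b\,f_{\z}(w)=\frac{\pa}{\pa\bar w}\bigl[(f(w)-f(z))(b-1)\bigr].
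\]
The bracket is locally in the Sobolev space $W^{1,2}$ for $w\neq z$. Stokes' theorem and Lemma \ref{local}(ii) give
\[
\frac1\pi\pv\iint\frac{\chi(w)\,b\,f_{\z}(w)}{(z-w)^2}\,d^2w=-f_z(z)(a(z)-1)+O(1),
\]
which is bounded in $L^2$. This proves \eqref{claim}.

Finally, multiply $\mu$ by the partial sums of a Whitney partition of unity of $\Delta$. This gives compactly supported coefficients converging boundedly to $\mu$. By uniform integrability we may pass to the limit in Lemma \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chiral}]
Cutting off in the cusps and using dominated convergence, we may assume that $\dot\mu$ has compact support in $X$. Then $\dot\mu=\sum_{\gamma\in\Ga}\gamma^*\dot\mu_0$ with $\dot\mu_0\in C_c^\infty(\Delta)$, and the partial sums converge boundedly. Let $\dot Q_0$ be the variation of $Q$ in the direction $\dot\mu_0$. Since $\mu$ is invariant, $\dot Q=\sum_\gamma\gamma^*\dot Q_0$. By Lemma \ref{integrable} we have $\dot Q_0\in L^1(\Delta)$, so the integral can be unfolded:
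\[
\dot W=\iint\limits_X(\dot\mu Q+\mu\dot Q)=\iint\limits_\Delta(\dot\mu_0Q+\mu\dot Q_0)
=\iint\limits_\Delta\dot\mu_0\,\cS(f)=\iint\limits_X\dot\mu\,\cS(f).\qedhere
\]
\end{proof}

In the coordinate $\zeta$ the variation of the metric is
\begin{equation}\label{gdot}
\dot g=e^\varphi\bigl(\lambda|d\zeta|^2+2\re(\nu\,d\bar\zeta^2)\bigr),\qquad
\lambda\circ f=\dot\sigma-\frac{2\re(\bar\mu\dot\mu)}{1-|\mu|^2},
\end{equation}
with $\nu$ as in \eqref{nu}.

\begin{theorem}\label{stress}
On $\mathcal M(\Ga)$,
\[
\dot S=\iint\limits_{X^\mu}\bigl\{(K+1)\lambda e^\varphi+2\re(\vartheta[\varphi]\nu)\bigr\}\,d^2\zeta.
\]
\end{theorem}
\begin{proof}
Put $\tilde p=(\varphi_\zeta\circ f)f_z+a_z$. Differentiating \eqref{sigma} and using $a_{\z}=\mu_z+\mu a_z$, we see that $\tilde p-\phi_z$ solves \eqref{p}. So $\tilde p=p+\phi_z$, and
\[
f^*(\varphi_\zeta d\zeta)+da=\tilde p\,dz+(\mu\tilde p+\mu_z)\,d\z=\tilde p\,dz+(\sigma_{\z}-\bar p)\,d\z.
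\]
Apply $d$ and recall that $K\,dA=-2\varphi_{\zeta\bar\zeta}\,d^2\zeta$. This gives
\begin{equation}\label{kappa}
K\,dA=\kappa\,d^2z,\qquad\kappa=-4\re p_{\z}+2\sigma_{z\z}-e^\phi.
\end{equation}
By the chain rule,
\begin{equation}\label{chain}
2\tilde p_z-\tilde p^{\,2}=(\vartheta[\varphi]\circ f)f_z^2+2\cS(f)-\frac{\kappa\bar\mu}{1-|\mu|^2}.
\end{equation}

Next, $|p|^2+\re(\mu p^2)$ is the critical value in $p$ of
\[
2\re\bigl(p(\sigma_{\z}-\mu_z-\phi_z\mu)\bigr)-|p|^2-\re(\mu p^2).
\]
So we may vary this expression with $p$ held fixed. After integration by parts,
\[
\dot S=\iint\limits_X\bigl\{\kappa\dot\sigma+2\re\bigl(\dot\mu(2\tilde p_z-\tilde p^{\,2})\bigr)\bigr\}\,d^2z+\iint\lambda\,dA-4\re\dot W.
\]
Substitute \eqref{chain}. The Schwarzian cancels by Theorem \ref{chiral}. The terms containing $\kappa$ add up to $K\lambda\,dA$, and $(\vartheta[\varphi]\circ f)f_z^2\dot\mu\,d^2z=\vartheta[\varphi]\nu\,d^2\zeta$.
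\end{proof}

Integrating along $\sigma+su$, where $u$ is regular, we obtain
\begin{equation}\label{conformal}
S[\mu,\sigma+u]-S[\mu,\sigma]=\iint\limits_{X^\mu}\bigl\{|u_\zeta|^2+(e^u+Ku-1)e^\varphi\bigr\}\,d^2\zeta.
\end{equation}

\section{Variation of the classical action}

\subsection{Classical action}
By \eqref{conformal}, for fixed $\mu$ the functional attains its minimum at the function $\sigma_\mu$ corresponding to the hyperbolic metric of $X^\mu$. We call $S(\mu)=S[\mu,\sigma_\mu]$ the \emph{classical action}. By Corollary \ref{descent} below, it depends only on the class of $\mu$ in $\D$.

For $k>0$ we have $e^u-ku-1\geq k-1-k\log k\geq-(k-1)^2$. So, for any metric in $\mathcal M(\Ga)$ with $K<0$, \eqref{conformal} gives
\begin{equation}\label{envelope}
0\leq S[\mu,\sigma]-S(\mu)\leq\iint(K+1)^2\,dA.
\end{equation}

\subsection{First variation}
\begin{theorem}[Global Kleinian reciprocity]\label{first}
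Let $\Ga$ be a non-elementary Kleinian group and let $\Delta$ satisfy \eqref{hyp}. The classical action is a real-analytic function on $\D(\Ga,\Delta)$, and
\[
\pa S=2(P_F-P_K).
\]
\end{theorem}
\begin{proof}
By \eqref{kappa}, the metric $(\mu+s\dot\mu,\sigma_\mu)$ has curvature $-1+O(s)$, uniformly on $X$. By \eqref{envelope}, $S(\mu+s\dot\mu)=S[\mu+s\dot\mu,\sigma_\mu]+O(s^2)$. Theorem \ref{stress} now gives, for real $s$,
\[
\frac d{ds}\Big|_{s=0}S(\mu+s\dot\mu)=2\re\iint\limits_{X^\mu}\vartheta[\varphi]\,\nu\,d^2\zeta,
\]
where $e^\varphi|d\zeta|^2$ is hyperbolic. In the charts of Section 3.1 this says that $dS=4\re(P_F-P_K)$. The right-hand side is real-analytic, hence so is $S$.
\end{proof}

In particular, a change of base point in $\D$ changes $S$ by a constant.

\subsection{Second variation}
\begin{theorem}\label{second}
On $\D(\Ga,\Delta)$ we have $\bar\pa\pa S=-2i\,\omega_{WP}$. Thus the Weil-Petersson metric has the global K\"ahler potential $-S$.
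\end{theorem}
\begin{proof}
It suffices to work at the base point. If $\mu$ is harmonic and $\sigma=0$, then $p=0$, and \eqref{kappa} gives $K=-1/(1-|\mu|^2)$. By \eqref{envelope}, in Bers coordinates
\[
S(\mu)=2\re\Bigl(\iint\limits_X\mu\vartheta\,d^2z-2W[\mu]\Bigr)-\iint\limits_X|\mu|^2e^\phi d^2z+O(\|\mu\|_\infty^4).
\]
The first term is pluriharmonic, and the second gives the assertion.
\end{proof}

\section{Holography}

Let $\up^3=\{(z,t):t>0\}$ carry the hyperbolic metric $G=t^{-2}(|dz|^2+dt^2)$, with volume form $dv$. Put $M=\Ga\bk\up^3$. The preimage in $\up^3$ of a subset $N$ of a quotient is denoted by $\tilde N$.

\subsection{Epstein map}
For $g=e^\varphi|d\zeta|^2\in\mathcal M(\Ga)$ the Epstein map is
\[
\Ep(\zeta,\vep)=\Bigl(\zeta+\frac{2\vep^2\varphi_{\bar\zeta}}{4e^\varphi+\vep^2|\varphi_\zeta|^2},\
\frac{4\vep e^{\varphi/2}}{4e^\varphi+\vep^2|\varphi_\zeta|^2}\Bigr),\qquad\zeta\in\Delta^\mu.
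\]
It is natural under M\"obius transformations; see \cite{Ep} and \cite[Section 5.3]{TT}. Let $\mathsf A$ be the endomorphism $\xi\mapsto\frac14(-K\xi+e^{-\varphi}\overline{\vartheta[\varphi]}\,\bar\xi)$ of the tangent bundle of $\Delta^\mu$. With $r=-\log\vep$,
\begin{equation}\label{FG}
\Ep^*G=dr^2+I,\qquad I=\vep^{-2}g\bigl((1+\vep^2\mathsf A)\,\cdot\,,(1+\vep^2\mathsf A)\,\cdot\,\bigr).
\end{equation}
By naturality it is enough to check this at a point where $\varphi=\varphi_\zeta=0$. There $t=\vep$, $dt=d\vep$, and $dz=d\zeta+\frac12\vep^2(\varphi_{\zeta\bar\zeta}d\zeta+\varphi_{\bar\zeta\bar\zeta}d\bar\zeta)$.

\begin{lemma}\label{collar}
For small $\vep_0$, the map $\Ep$ is a proper embedding of $\Delta^\mu\times(0,\vep_0]$ in $\up^3$. For $\vep\leq\vep_0$, the image of $\Delta^\mu\times(0,\vep)$ contains $\{t<c\,\vep\,\delta(z)\}$. Here $c>0$, and $\delta$ is the distance to $f(E)$.
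\end{lemma}
\begin{proof}
The function $\varphi$ satisfies the estimates of Lemma \ref{uniform}. So $(z,t)=\Ep(\zeta,\vep)$ has $z-\zeta=O(\vep^2\delta(\zeta))$ and $t\asymp\vep\delta(\zeta)$. This gives properness. It also shows that two points with the same image lie over a single disk $|\zeta-\zeta_0|<\delta(\zeta_0)/2$. Rescale so that $\delta(\zeta_0)=1$, and use $(z,te^{\varphi(z)/2})$ as coordinates in the target. Over this disk, $\Ep$ then differs from the identity by $O(\vep_0)$ in the $C^1$ norm. The remaining assertions follow.
\end{proof}

For $\vep<\vep_0/4$ define the \emph{truncation}
\[
M_\vep[g]=\Ga^\mu\bk\bigl(\up^3\setminus\Ep(\Delta^\mu\times(0,\vep))\bigr).
\]
It is complete, and its boundary has finite area and bounded second fundamental form. Therefore bounded neighborhoods of the boundary have finite volume. A \emph{slab} is the region between two levels of $\vep$; it also has finite volume.

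\subsection{Relative volume}
Let $N$ and $N'$ be truncations. An equivariant, orientation preserving diffeomorphism $F:\tilde N\to\tilde N'$ is \emph{admissible} if $F^*G$ is uniformly equivalent to $G$, and $h=F^*G-G$ satisfies
\[
h,\ \nabla h,\ \nabla^2h\in L^2(N)\cap L^\infty(N).
\]
Compositions and inverses of admissible maps are admissible.

For a symmetric 2-tensor $k$ put $\cU(k)=\Div k-d\tr k$. The linearization of the scalar curvature at $G$ is $\Div\cU(k)+2\tr k$. Both $G$ and $G+h$ have scalar curvature $-6$, and $F^*dv=(1+\frac12\tr h+O(|h|^2))\,dv$. Hence
\[
F^*dv-dv+\tfrac14\Div\cU(h)\,dv=O\bigl(|h|^2+|\nabla h|^2+|\nabla^2h|^2\bigr)\,dv,
\]
which is integrable.

\begin{definition}
With $n$ the outer unit normal, the relative volume of $F$ is
\[
\Vol(F)=\int_N\Bigl(F^*dv-dv+\frac14\Div\cU(h)\,dv\Bigr)-\frac14\int_{\pa N}\cU(h)(n)\,dA.
\]
\end{definition}

An \emph{exhaustion} is a sequence of compactly supported Lipschitz functions $\chi_j:N\to[0,1]$ which tends to $1$ almost everywhere on $N$ and on $\pa N$. For every exhaustion, integration by parts gives
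\begin{equation}\label{cutoff}
\Vol(F)=\lim_{j\to\infty}\int_N\Bigl(\chi_j(F^*dv-dv)-\frac14\langle d\chi_j,\cU(h)\rangle\,dv\Bigr).
\end{equation}
By completeness there are \emph{slow} exhaustions, meaning that $\sup|d\chi_j|\to0$. Using one, we see that $\Vol(F)=\vol N'-\vol N$ when $N$ has finite volume.

Let $\cU_1$, $\langle\ ,\ \rangle_1$ and $dv_1$ refer to the metric $G+h$. Then
\begin{equation}\label{change}
\bigl|\langle d\chi,\cU_1(k)\rangle_1dv_1-\langle d\chi,\cU(k)\rangle dv\bigr|
\leq C|d\chi|\,(|h|+|\nabla h|)(|k|+|\nabla k|)\,dv.
\end{equation}
If $k,\nabla k\in L^2$, the integral of the right-hand side tends to zero along a slow exhaustion. So \eqref{cutoff} gives
\begin{equation}\label{additive}
\Vol(F'\circ F)=\Vol(F')+\Vol(F).
\end{equation}
The next lemma says that no volume can be pushed to infinity by a change of the map.

\begin{lemma}\label{gauge}
Let $N=M_\vep[g_0]$. Suppose that an admissible map $\Phi:\tilde N\to\tilde N$ commutes with $\Ga$ and moves points a bounded distance. Then $\Vol(\Phi)=0$.
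\end{lemma}
\begin{proof}
Write $\Phi(x)=\exp_x\Xi(x)$ and $h=\Phi^*G-G$. We first show that
\begin{equation}\label{korn}
\Xi,\ \nabla\Xi,\ \nabla^2\Xi\in L^2(N)\cap L^\infty(N).
\end{equation}
Let $H$ be the sum of $|h|+|\nabla h|$, extended by zero to $M$, and the characteristic function of the unit neighborhood of $\pa N$. Then $H\in L^2(M)\cap L^\infty(M)$.

Use the hyperboloid model in $\RR^{3,1}$ and put $Y(x)=\Phi(x)-x$. We measure vectors at $x$ in the Euclidean norm of $\RR x\oplus x^\perp$, so that $Y$ and $dY$ are bounded. A unit speed geodesic $x(s)$ satisfies $x''=x$. Its image $y=\Phi\circ x$ satisfies $y''=(1+h(x',x'))y+O(|\nabla h|)$. Therefore, as long as $x(s)\in\tilde N$,
\begin{equation}\label{ode}
Y''-Y=O(H).
\end{equation}
Let $e$ be a unit vector orthogonal to $x(0)$ and $x'(0)$. It has norm $1$ along the whole geodesic. So $u=\langle Y,e\rangle$ and $u'$ are bounded, and $u''-u=O(H)$. Integrate
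\[
\bigl(e^{\mp s}(u'\pm u)\bigr)'=e^{\mp s}(u''-u)
\]
from $0$ towards $\pm\infty$, stopping if the geodesic meets $\pa\tilde N$. In that case $H\geq1$ during the next unit of time, which absorbs the boundary term. We get
\[
|\langle Y(x(0)),e\rangle|\leq C\int_{-\infty}^\infty e^{-|s|}H(x(s))\,ds.
\]
The geodesic flow preserves the Liouville measure, so the right-hand side is square-integrable on the unit tangent bundle of $M$. The maximum over $e$ of the left-hand side is $\sinh|\Xi|$ times the sine of the angle between $\Xi$ and $x'(0)$. Hence $\Xi$ and $Y$ lie in $L^2(N)$. By \eqref{ode}, the Hessian of $Y$ lies in $L^2\cap L^\infty$. Outside the unit neighborhood of $\pa N$ we have $|Y'(0)|\leq C\int_0^1(|Y|+|Y''|)\,ds$, and the same averaging gives $dY\in L^2$. Since $\Xi$ is a smooth function of $Y$ vanishing at $Y=0$, this proves \eqref{korn}.

Put $q=|\Xi|^2+|\nabla\Xi|^2+|\nabla^2\Xi|^2\in L^1(N)$ and $\Phi_s=\exp(s\Xi)$. The homotopy formula gives $\Phi^*dv-dv=d\omega$, where
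\[
\omega=\int_0^1\Phi_s^*(\iota_{\pa_s\Phi_s}dv)\,ds=\iota_\Xi dv+O(q).
\]
Also $h=L_\Xi G+O(q)$, together with its first derivatives. Since the Ricci tensor is $-2G$,
\[
\cU(h)=\cU(L_\Xi G)+O(q)=-d^*d\Xi-4\Xi+O(q).
\]
Insert these formulas in \eqref{cutoff} with a slow exhaustion, and integrate by parts. The two terms $\langle d\chi_j,\Xi\rangle$ cancel. The term $\langle d\chi_j,d^*d\Xi\rangle$ reduces to an integral over $\pa N$ of size $O(\sup|d\chi_j|)$. Thus $\Vol(\Phi)=\int_{\pa N}\omega$.

Up to sign, this is the integral of $\Psi^*dv$ over $\pa N\times[0,1]$, where $\Psi(x,s)=\Phi_s(x)$. The map $\Psi:\pa\tilde N\times[0,1]\to\up^3$ is proper, and it misses the points far from $\pa\tilde N$. Any compactly supported 3-form on $\up^3$ is the sum of a form supported at such points and a form $d\beta$ with $\beta$ compactly supported. The integral of its pull-back is therefore $\pm\int_{\pa\tilde N}(\Phi^*\beta-\beta)$. This is zero, since $\Phi$ is an orientation preserving diffeomorphism of $\pa\tilde N$. A partition of unity on $M$ now gives $\int_{\pa N}\omega=0$.
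\end{proof}

\subsection{Visual extension}
Let $\ex v$ be the visual extension to $\up^3$ of a continuous vector field $v$ on $\hat\CC$. We use the following results of Ahlfors, Thurston and Reimann; see \cite{Re} and \cite[Appendix B]{Mc1}.
\begin{itemize}
\item[\textbf{V1}] The operator $\ex$ is linear, commutes with $\PSL(2,\CC)$, and is continuous from $C^0(\hat\CC)$ to $C^\infty(\up^3)$. It sends infinitesimal M\"obius transformations to the corresponding Killing fields.
\item[\textbf{V2}] If $v_{\z}=\nu\in L^\infty$, then $L_{\ex v}G$ is a constant multiple of the visual average of the strain of $v$. Explicitly, $L_{\ex v}G=\re\eta$ with $\eta=\iint\nu(w)\,\eta^w\,d^2w$. Here $\eta^w$ is the pull-back of a constant multiple of $dz\otimes dz$ by an element of $\PSL(2,\CC)$ sending $w$ to $\infty$, and $|\eta^w(x)|\,d^2w$ is a fixed multiple of the visual measure seen from $x$.
\item[\textbf{V3}] Let $v_s$ be the velocity field of the isotopy $f^{s\mu}$, $0\leq s\leq1$. The flow of $\ex v_s$ consists of bi-Lipschitz diffeomorphisms of $\up^3$ extending $f^{s\mu}$.
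\end{itemize}

\begin{lemma}\label{L2}
Let $N=M_\vep[g]$, and let $\nu$ be a bounded $\Ga^\mu$-invariant Beltrami differential supported on $\Delta^\mu$. Then $\nabla^k\eta\in L^2(N)\cap L^\infty(N)$ for all $k$. The norms are bounded in terms of $k$, $\|\nu\|_\infty$, and the volume of the slab between the levels $\vep/8$ and $2\vep$.
\end{lemma}
\begin{proof}
We may rename the group and assume that $\mu=0$. By \textbf{V2}, $|\eta|\leq C\mathfrak h$, where $\mathfrak h(x)\in(0,1]$ is the visual measure of $\Delta$. This is a harmonic function.

We have $\nabla dz=t^{-1}(dt\otimes dz+dz\otimes dt)$. A direct computation shows that $dz\otimes dz$, and hence $\eta$, satisfies
\[
\nabla^*\nabla\eta=2\eta,\qquad d^\nabla\eta=-i*\eta.
\]
In the second equation $\eta$ is viewed as a 1-form with values in the complexified cotangent bundle. It follows that $d\langle\eta\wedge\bar\eta\rangle=-2i|\eta|^2dv$. Multiply by $\chi^2$, integrate by parts, and apply the Cauchy-Schwarz inequality:
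\begin{equation}\label{cacc}
\int_M\chi^2|\eta|^2dv\leq C\int_M|d\chi|^2|\eta|^2dv.
\end{equation}
This holds for compactly supported $\chi$. As $M$ is complete and $\eta$ is bounded, it extends to bounded $\chi$ with finite Dirichlet integral and support of finite volume.

We now construct suitable functions $\chi$. Let $\theta_\vep$ be equal to $1$ outside $N$, equal to $0$ on $M_{2\vep}[g]$, and linear in $r$ on the slab between them. Exhaust the interior of $N$ by relatively compact open sets $D_j$. Let $u_j$ minimize the Dirichlet integral in $\theta_\vep+H_0^1(D_j)$. Then $0\leq u_j\leq1$ and $\|du_j\|_2\leq\|d\theta_\vep\|_2$. The $du_j$ are the elements of least norm in an increasing sequence of affine subspaces, so they converge in $L^2$.

After passing to a subsequence, $u_j\to u$ almost everywhere. The function $u$ is harmonic inside $N$ and equal to $1$ outside $N$, and it is continuous by boundary regularity. Since $u\leq1$, it is superharmonic on $\up^3$. By Lemma \ref{collar}, $u=1$ near $\Delta$. By the maximum principle, $u$ dominates the Poisson integral of every continuous function with values in $[0,1]$ and compact support in $\Delta$. Therefore
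\begin{equation}\label{majorant}
\mathfrak h\leq u\leq1.
\end{equation}
Put $\chi_j=\min(1,u_j/u)$. Then $\chi_j\to1$ almost everywhere, and
\[
|d\chi_j|\,|\eta|\leq Cu\,|d\chi_j|\leq C(|du_j|+|du|).
\]
Apply \eqref{cacc} to $\chi_j(1-\theta_{\vep/8})$ and use Fatou's lemma. This bounds $\eta$ in $L^2(M_{\vep/4}[g])$, and that truncation contains the unit neighborhood of $N$.

Finally, elliptic estimates in $\up^3$ give $|\nabla^k\eta(x)|^2\leq C_k\int_{d(x,y)<1}|\eta(y)|^2dv(y)$. The kernel is symmetric and invariant, so integration over $N$ gives the remaining bounds.
\end{proof}

\subsection{Regularized Einstein-Hilbert action}
Let $g\in\mathcal M(\Ga)$, $N=M_\vep[g_0]$ and $N'=M_\vep[g]$. An admissible map $F:\tilde N\to\tilde N'$ is \emph{compatible} with $f=f^\mu$ if it is equivariant for $\gamma\mapsto f\gamma f^{-1}$ and lies at a bounded distance from a bi-Lipschitz extension $\hat f$ of $f$ to $\up^3$.

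\begin{lemma}\label{independent}
Compatibility depends only on $f|_E$, and all compatible maps have the same relative volume.
\end{lemma}
\begin{proof}
By Lemma \ref{collar}, a point $(z,t)\in\tilde N$ satisfies $|z-z_1|\leq Ct$ for some $z_1\in E$. By Lemma \ref{uniform} there is $z_2\in E$ with $|z_2-z_1|\asymp t$. So $(z,t)$ is at a bounded distance from the center of the ideal triangle $(z_1,z_2,\infty)$. By the stability of quasi-geodesics, $\hat f(z,t)$ is at a bounded distance from the center of $(f(z_1),f(z_2),\infty)$. As $f|_E$ also determines $f\gamma f^{-1}$, the first assertion follows.

If $F_1$ and $F_2$ are compatible, then $F_1^{-1}F_2$ satisfies the hypotheses of Lemma \ref{gauge}. The second assertion now follows from \eqref{additive}.
\end{proof}

\begin{definition}
Put $V_\vep[g]=\Vol(F)$, where $F$ is any compatible map, and $A_\vep[g]=\area\pa N'-\area\pa N$. The regularized Einstein-Hilbert action is
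\[
\mathcal E[g]=-4\lim_{\vep\to0}\Bigl(V_\vep[g]-\frac12A_\vep[g]\Bigr).
\]
\end{definition}

\begin{theorem}[Kleinian holography]\label{holography}
Let $\Ga$ be a non-elementary Kleinian group, let $\Delta$ satisfy \eqref{hyp}, and let $g\in\mathcal M(\Ga)$. Compatible maps exist for all small $\vep$, the limit $\mathcal E[g]$ exists, and
\[
\mathcal E[g]=S[g]-\area(g)+\area(g_0).
\]
\end{theorem}
\begin{proof}
Let $g_s$ be the metric with parameters $(s\mu,s\sigma)$, where $0\leq s\leq1$. A dot now denotes $\pa/\pa s$. All bounds below are uniform in $s$. Put $f_s=f^{s\mu}$ and $V_s=\ex v_s$, as in \textbf{V3}. Let $V'_s$ be the velocity field of the family of embeddings
\[
e_s(z,\vep)=\Ep_{g_s}(f_s(z),\vep).
\]

We first construct a compatible map. Under $\gamma_s=f_s\gamma f_s^{-1}$, both $V_s$ and $V'_s$ change by the same Killing field $\dot\gamma_s\gamma_s^{-1}$. So $V'_s-V_s$ is $\Ga^{s\mu}$-invariant. It is regular on every slab. Indeed, replacing $f_s$ by the rescaled maps \eqref{rescale} changes both fields by the same Killing field. After rescaling, the points of the slab over $z$ lie in a fixed compact subset of $\up^3$. At these points both fields and all their derivatives are bounded independently of $z$.

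Let $\beta$ be a smooth function of the level, equal to $1$ for $\vep\leq\vep_0/4$ and to $0$ for $\vep\geq\vep_0/2$. Put
\[
Z_s=V_s+\beta\,(V'_s-V_s).
\]
The tensor $L_{Z_s}G$ is bounded on $\up^3$. Where $\beta=1$ this follows from \eqref{FG}, and elsewhere it follows from \textbf{V2} and the preceding paragraph. Hence the radial component of $Z_s$ grows at most linearly, and $Z_s$ has a global flow $F_s$. The flow is equivariant, and $F_s\circ e_0=e_s$ for $\vep\leq\vep_0/4$. So $F_s$ maps $N=M_\vep[g_0]$ onto $M_\vep[g_s]$.

On $M_\vep[g_s]$ the field $Z_s-V_s$ is regular and supported in a slab. By Gronwall's inequality, $F_1|_{\tilde N}$ is at a bounded distance from the extension of $f$ given by \textbf{V3}. Put $G_s=F_s^*G$, so that $\dot G_s=F_s^*L_{Z_s}G$. By Lemma \ref{L2}, all $G_s$-covariant derivatives of $\dot G_s$ are bounded in $L^2(N)\cap L^\infty(N)$. Integrating in $s$, we see that $G_s$ is uniformly equivalent to $G$, and that the difference of their connections is bounded together with its derivative. Thus $\dot G_s$, $\nabla\dot G_s$ and $\nabla^2\dot G_s$ are bounded in $L^2\cap L^\infty$. So each $F_s$ is admissible, and $F_1$ is compatible with $f$.

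Next we compute $\Vol(F_1)$. Let the index $s$ refer to $G_s$. These metrics are hyperbolic, so $\Div_s\cU_s(\dot G_s)+2\tr_s\dot G_s=0$. Hence
\[
\frac d{ds}\int_N\chi_j\,dv_s=\frac14\int_N\langle d\chi_j,\cU_s(\dot G_s)\rangle_s\,dv_s-\frac14\int_{\pa N}\chi_j\,\cU_s(\dot G_s)(n)\,dA_s.
\]
Integrate in $s$, and use \eqref{cutoff} and \eqref{change} with a slow exhaustion. We obtain the Schl\"afli formula
\begin{equation}\label{schlafli}
V_\vep[g]=-\frac14\int_0^1\!\!\int_{\pa N}\cU_s(\dot G_s)(n)\,dA_s\,ds.
\end{equation}

Near $\pa N$ the metric $G_s$ is $dr^2+I$, as in \eqref{FG} for $g_s$, and $n=\pa_r$. The shape operator is
\[
\mathsf B=(1-\vep^2\mathsf A)(1+\vep^2\mathsf A)^{-1}=1-2\vep^2\mathsf A+O(\vep^4).
\]
Here $\mathsf A$ and $\dot{\mathsf A}$ are bounded, by \eqref{kappa}, \eqref{chain} and Cauchy's formula for $\cS(f_s)$. Since $\tr\mathsf A=-K/2$,
\begin{align*}
-\cU_s(\dot G_s)(n)&=\tr(\mathsf BI^{-1}\dot I)+\pa_r\tr(I^{-1}\dot I)=\tr(\mathsf BI^{-1}\dot I)+2\tr\dot{\mathsf B}\\
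&=\tr(I^{-1}\dot I)+2\vep^2\bigl(\dot K-\tr(\mathsf Ag_s^{-1}\dot g_s)\bigr)+O(\vep^4).
\end{align*}
In \eqref{schlafli} the first term contributes $\frac12A_\vep[g]$. The area form of $I$ is $\vep^{-2}(1+O(\vep^2))$ times that of $g_s$. Therefore
\[
V_\vep[g]-\frac12A_\vep[g]=\frac12\int_0^1\!\!\iint\limits_X\bigl(\dot K-\tr(\mathsf Ag_s^{-1}\dot g_s)\bigr)\,dA_{g_s}\,ds+O(\vep^2).
\]
By \eqref{kappa} the total curvature is constant, so $\iint\dot K\,dA=-\iint K\lambda\,dA$. By \eqref{gdot}, $g_s^{-1}\dot g_s$ is the map $\xi\mapsto\lambda\xi+2\nu\bar\xi$. Hence
\[
\tr(\mathsf Ag_s^{-1}\dot g_s)=-\tfrac12K\lambda+e^{-\varphi}\re(\vartheta[\varphi]\nu).
\]
Consequently the limit exists, and
\[
\mathcal E[g]=\int_0^1\!\!\iint\limits_{X^{s\mu}}\bigl\{K\lambda e^\varphi+2\re(\vartheta[\varphi]\nu)\bigr\}\,d^2\zeta\,ds.
\]
By Theorem \ref{stress} this equals $S[g]-\area(g)+\area(g_0)$.
\end{proof}

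\begin{corollary}\label{descent}
The classical action $S(\mu)$ depends only on the class of $\mu$ in $\D(\Ga,\Delta)$, and it satisfies \eqref{mainhol}.
\end{corollary}
\begin{proof}
For hyperbolic $g$ we have $\area(g)=\area(g_0)$, by \eqref{kappa}. The restriction $f|_E$ determines $\Ga^\mu$, $\Delta^\mu$ and $M_\vep[g]$. By Lemma \ref{independent} it also determines $V_\vep[g]$.
\end{proof}

\section{Finitely generated groups}

In this section $\Ga$ is finitely generated and $\Delta=\Omega\neq\emptyset$.

\subsection{The difference of volumes}
The limit set of $\Ga$ has zero area. This follows from the tameness theorem \cite{Ag,CG} and a theorem of Canary \cite{Ca}. As a result, the term containing $\cU$ can be dropped from \eqref{cutoff}.

\begin{proposition}\label{honest}
The truncation $N=M_\vep[g_0]$ has an exhaustion $\chi_j$ with bounded Dirichlet integrals. For every such exhaustion and every compatible map $F$,
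\[
V_\vep[g]=\lim_{j\to\infty}\Bigl(\int_{M_\vep[g]}\chi_j\circ F^{-1}\,dv-\int_N\chi_j\,dv\Bigr).
\]
\end{proposition}
\begin{proof}
Here $\mathfrak h=1$, so \eqref{majorant} gives $u=1$. On $N$, the functions $u_j$ of Lemma \ref{L2} have supports of finite volume, and they tend to $1$ with bounded Dirichlet integrals. Approximating them in $H^1(N)$ and passing to a subsequence, we obtain the exhaustion. For any exhaustion with bounded Dirichlet integrals, $d\chi_j\to0$ weakly in $L^2$. Since $\cU(h)\in L^2$, the second term in \eqref{cutoff} tends to zero.
\end{proof}

\begin{remark}\label{classA}
If $\Ga$ is geometrically finite, then $N$ has finite volume, because it lies at a bounded distance from the convex core. In this case $-\mathcal E[g]/4$ is the difference of the usual renormalized volumes. Comparing Theorem \ref{holography} with the holography theorem of \cite{TT}, we see that for Class $A$ groups
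\[
S[g]=S_{\Ga^\mu}[\varphi]-S_\Ga[\phi],
\]
where the right-hand side is formed with the homological action of \cite{TT}.
\end{remark}

\subsection{The base point}
For geometrically finite groups, $S$ thus takes the same value at two points of $\D$ which differ only by the marking. We show that this fails in general.

Let $\psi$ be a pseudo-Anosov mapping class of a closed surface with Teichm\"uller space $\T$, and let $M_\psi$ be its hyperbolic mapping torus. Let $\Ga(X,Y)$ be the quasi-Fuchsian group uniformizing $X$ and the mirror image of $Y$, and let $V_R(X,Y)$ be its renormalized volume. Fix $X_0\in\T$. We use two known results.
\begin{itemize}
\item[(a)] For each $X$, the groups $\Ga(X,\psi^nX_0)$ converge in the Bers compactification based at $X$. The limit $\Ga_\psi(X)$ has connected region of discontinuity \cite[Chapter 3]{Mc1}.
\item[(b)] The convex core of $\Ga(\psi^{-n}X_0,\psi^nX_0)$ has volume $2n\vol M_\psi+O(1)$ \cite{BB2,KM}. This volume differs from $V_R$ by a bounded amount \cite{Sch}.
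\end{itemize}

\begin{theorem}\label{period}
Let $\Ga=\Ga_\psi(X_0)$. The marked group $\Ga_\psi(\psi X_0)$ lies in $\D(\Ga,\Omega)$, it is conjugate to $\Ga$ as a subgroup of $\PSL(2,\CC)$, and
\[
S(\Ga_\psi(\psi X_0))-S(\Ga)=4\vol M_\psi.
\]
Consequently, no real-valued conjugacy invariant of finitely generated Kleinian groups satisfies $\pa S=2(P_F-P_K)$ on all deformation spaces.
\end{theorem}
\begin{proof}
The groups $\Ga(X,\psi^nX_0)$ and $\Ga(X_0,\psi^nX_0)$ are quasiconformally conjugate, with dilatation bounded independently of $n$. By compactness, so are their limits. As the limit set has zero area, $X\mapsto\Ga_\psi(X)$ is the natural map $\T\to\D(\Ga,\Omega)$. The groups $\Ga(\psi X_0,\psi^nX_0)$ and $\Ga(X_0,\psi^{n-1}X_0)$ differ by a fixed change of marking, and hence so do their limits.

Convergence in (a) is convergence of the Schwarzians of the uniformizing maps. So the forms $P_F-P_K$ on the slices $X\mapsto\Ga(X,\psi^nX_0)$ converge pointwise to the corresponding form for $\Ga_\psi(X)$. They are uniformly bounded by the Kraus-Nehari inequality. Integrate them along a path from $X_0$ to $\psi X_0$, and use Theorem \ref{first} and Remark \ref{classA}. With $v_n=V_R(X_0,\psi^nX_0)$, this gives
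\[
S(\Ga_\psi(\psi X_0))-S(\Ga)=-4\lim_{n\to\infty}\bigl(V_R(\psi X_0,\psi^nX_0)-v_n\bigr)=4\lim_{n\to\infty}(v_n-v_{n-1}).
\]
In particular the last limit exists. It therefore equals $\lim v_{2n}/2n$, which is $\vol M_\psi$ by (b). Finally, any real solution of $\pa S=2(P_F-P_K)$ differs from $S$ by a constant, so it takes different values at two conjugate groups.
\end{proof}

\end{document}
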